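# Heavy traffic analysis for EDF queues with reneging and arbitrary lead times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a heavily loaded single-server queue that serves customers in Earliest-Deadline-First (EDF) order and discards unfinished work at its deadline. Kruk, Lehoczky, Ramanan and Shreve proved that the scaled workload converges to a doubly reflected Brownian motion when the scaled lead times are bounded and bounded away from zero. We prove a limit theorem for every lead time distribution $G$ on $(0,\infty)$. The limit is a reflected Brownian motion whose upper barrier is the mean of $G$, possibly infinite, and whose drift includes the losses of very urgent customers. This correction vanishes if and only if $G(y)=o(y)$ as $y\downarrow0$. We also justify the interchange of heavy traffic and long-time limits for the fraction of lost work. Finally, we prove the formula for the fraction of lost customers that was proposed heuristically for Poisson arrivals, and extend it to renewal arrivals when $G$ has a regular density.

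*AMS subject classifications.* Primary 60K25; secondary 60F17, 60G57, 68M20.

*Key words.* Deadlines, heavy traffic, reneging, diffusion limits, real-time queues.

## 1. Introduction

### 1.1. Background and the reneging EDF model

In a real-time queue every customer has a deadline. The time remaining until the deadline is the customer's *lead time*, and the EDF discipline serves the customer whose lead time is smallest. We consider a single server whose customers *renege*, that is, leave with their work unfinished, when their lead times reach zero.

Doytchinov, Lehoczky and Shreve [5] found the heavy traffic limit of the EDF queue without reneging. The system with reneging was analyzed by Kruk, Lehoczky, Ramanan and Shreve (KLRS) [12]. In their $n$th system an initial lead time is $\sqrt n$ times a random variable with distribution function $G$. They showed that the scaled workload converges to Brownian motion reflected at zero and at the mean of $G$.

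KLRS require $G$ to be supported in a compact subinterval of $(0,\infty)$. This excludes, for instance, the exponential distribution and the uniform distribution on $[0,1]$. They expected that a second moment condition could replace the upper bound. They also suggested that, without the lower bound, the limit might cease to be a reflected Brownian motion [12, Remark 3.9].

We remove both bounds and impose no moment condition on $G$. The limit remains a reflected Brownian motion, but its drift can change. The proof compares the queue with an *urgent system*, which admits only customers with small initial lead times. That system is underloaded, and its lost work is linear in time at diffusion scale. Any further loss requires a long busy period, during which the workload has risen to the mean lead time.

### 1.2. Prediction formulas

Let $\rho=\lambda/\mu$ be the traffic intensity, let $\alpha$ and $\beta$ be the standard deviations of the interarrival and service times, and let $\sigma^2=\lambda(\alpha^2+\beta^2)$. Write $\overline D$ for the mean lead time and $\ell$ for the rate at which the urgent system loses work. Theorem 3.5 justifies the approximation

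$$\text{Fraction of lost work}\approx\frac1\rho\Big(\ell+\frac{1-\rho+\ell}{e^{\theta\overline D}-1}\Big),\qquad \theta=\frac{2(1-\rho+\ell)}{\sigma^2}.\tag{1.1}$$

If the unscaled lead times have density $f(0)$ at the origin, then $\ell\approx f(0)(1+\mu^2\beta^2)/(2\mu)$.

KLRS derived (1.1) with $\ell=0$, assuming that two limits can be interchanged. The correction can be substantial. For an $M/G/1$ queue with $\rho=1$ and exponential lead times, it multiplies their prediction by $e/(e-1)\approx1.58$.

For Poisson arrivals, KLRS also gave a heuristic argument and simulations in support of

$$\text{Fraction of lost customers}\approx\frac{2}{1+\mu^2\beta^2}\times(\text{Fraction of lost work}).\tag{1.2}$$

Theorem 3.6 proves (1.2). It also shows that Poisson arrivals are unnecessary when $G$ has a regular density.

### 1.3. Related work and outline of paper

Kruk [11] treated unbounded lead times, under a second moment condition, for the queue without reneging. Fluid limits for EDF with reneging appear in [1–4]. Ward and Glynn [16] showed that the diffusion limit of a FIFO queue with reneging depends on the density of the patience times at zero. There the dependence produces a linear drift, whereas here it produces a constant one. We know of no earlier diffusion limit for the present model beyond [12].

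The upper barrier, the limiting lead time profile, the notion of intrinsic lateness and the constant in (1.2) all come from [5, 12]. The collapse of high-priority work goes back to Whitt [17]. Lemma 6.1 is an elementary case of invariance principles such as [19]. Formula (4.1) is the minimum cut in Horn's flow formulation of preemptive scheduling [8].

Section 2 describes the model and Section 3 states the results. Sections 4 and 5 study the urgent system and the reneging system. Section 6 proves the process limits, and Section 7 proves the two performance formulas. The Appendix contains the deterministic scheduling arguments.

## 2. The model, assumptions and notation

### 2.1. Notation

Throughout, $r=\sqrt n$, and the index $n$ is omitted from random quantities. Constants $C$ and $c$ are positive, do not depend on $n$, and may change from line to line. Estimates are asserted for large $n$. We write "w.h.p." for "with probability tending to one," $|B|$ for Lebesgue measure, and $\Rightarrow$ for weak convergence in the Skorokhod topology. Finite measures carry the weak topology.

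### 2.2. The model with reneging

The interarrival times $u_j$, service times $v_j$ and initial lead times $L_j$ form three independent sequences of positive i.i.d. random variables, with

$$\mathbb P\{L_j\le ry\}=G(y).$$

Here $G$ is any distribution function on $(0,\infty)$, and $\overline G=1-G$. Customer $j$ arrives at $S_j=u_1+\dots+u_j$ and has deadline $d_j=S_j+L_j$. The system starts empty.

Customer $i$ *precedes* $j$ if $(d_i,i)<(d_j,j)$ lexicographically. The server works at unit rate, with preempt-resume, on the first customer present in this order. The *loss* $x_j$ is the work of customer $j$ left unfinished at $d_j$. Set

$$R_W(t)=\sum_{d_j\le t}x_j,\qquad R_Q(t)=\#\{j:d_j\le t,\ x_j>0\}.$$

Let $A(B)$ and $V(B)$ be the number of customers and the work arriving in a set of times $B$, and let $A(t)=A[0,t]$. A subscript $>y$ restricts these to customers with $L_j>ry$. The workload $W$ and the cumulative idle time $I$ satisfy

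$$W(t)=V[0,t]-t+I(t)-R_W(t).\tag{2.1}$$

The queue length is $Q(t)$.

### 2.3. The urgent system

Fix $\varepsilon_0>0$ with $G(\varepsilon_0)<1$. For $0<\varepsilon\le\varepsilon_0$, call customer $j$ *$\varepsilon$-urgent* if $L_j\le\varepsilon r$. The *$\varepsilon$-urgent system* admits only these customers. Its quantities carry a superscript $\varepsilon$, with $v_j^\varepsilon=x_j^\varepsilon=0$ for the other customers.

Lemma 4.2 shows that the limits

$$\ell_n(\varepsilon)=\lim_{t\to\infty}\frac{R^\varepsilon_W(t)}t,\qquad \ell^W_n=\lim_{t\to\infty}\frac{R_W(t)}t,\qquad \ell_n^Q=\lim_{t\to\infty}\frac{R_Q(t)}t$$

exist almost surely and are deterministic. We call $\ell_n=\ell_n(\varepsilon_0)$ the *intrinsic loss rate*. By Proposition 4.3, a different choice of $\varepsilon_0$ changes it by $o(1/r)$.

### 2.4. Heavy traffic assumptions

Let $\lambda_n=1/\mathbb Eu$ and $\rho_n=\lambda_n\mathbb Ev$. As in [12], we assume that

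$$\lambda_n\to\lambda\in(0,\infty),\quad\rho_n\to1,\quad \operatorname{Var}u\to\alpha^2,\quad\operatorname{Var}v\to\beta^2,\quad\sigma^2=\lambda(\alpha^2+\beta^2)>0,$$

together with the Lindeberg condition

$$\mathbb E[u^2;u>\delta r]+\mathbb E[v^2;v>\delta r]\to0\qquad\text{for every }\delta>0.$$

The functional central limit theorem [18] shows that $(V[0,nt]-\rho_nnt)/r$ converges to a driftless Brownian motion with variance $\sigma^2$. The corresponding centered versions of $V_{>y}$ and $A_{>y}$ also have continuous limits. Hence, for fixed $y\ge0$, $M$ and $T$,

$$V_{>y}[s,t]=\overline G(y)(t-s)+o_P(r),\qquad A_{>y}[s,t]=\lambda\overline G(y)(t-s)+o_P(r),\tag{2.2}$$

uniformly over $0\le s\le t\le nT$ with $t-s\le Mr$.

### 2.5. Measure-valued processes

Let $\mathcal W(t)(B)$ and $\mathcal Q(t)(B)$ be the remaining work and the number of the customers present at $t$ whose lead times lie in $B$. Real-valued processes are scaled by $\widehat Z(t)=Z(nt)/r$, and measure-valued processes by $\widehat{\mathcal Z}(t)(B)=\mathcal Z(nt)(rB)/r$.

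## 3. Main results

Define

$$H(y)=\int_y^\infty\overline G(z)\,dz,\qquad h=H(0)\in(0,\infty],\qquad m=\frac{1+\lambda^2\beta^2}{2\lambda}=\lim_{n\to\infty}\frac{\mathbb Ev^2}{2\mathbb Ev}.$$

Given $\gamma\in\mathbb R$, let $X^*$ be Brownian motion started at zero, with drift $-\gamma$ and variance $\sigma^2$. Let $W^*=X^*+I^*-K^*$ be its reflection on $[0,h]$, with $K^*=0$ if $h=\infty$. When $h<\infty$, define a measure on $(0,\infty)$ by

$$\mathcal W^*(t)(y,\infty)=W^*(t)\wedge H(y),\qquad y\ge0.$$

It has density $\overline G$ to the right of the frontier $H^{-1}(W^*(t))$ and no mass to the left. We first recall the result to be extended.

**Theorem 3.1** (Theorems 3.4, 3.6 and 3.8 of [12]). *Suppose that $G$ has compact support in $(0,\infty)$ and $r(1-\rho_n)\to\gamma$. Then $\widehat W\Rightarrow W^*$, $(\widehat{\mathcal W},\widehat{\mathcal Q})\Rightarrow(\mathcal W^*,\lambda\mathcal W^*)$ and $\widehat R_W\Rightarrow K^*$.*

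For general $G$, the heavy traffic condition must account for intrinsic losses:

$$r(1-\rho_n+\ell_n)\to\gamma\in\mathbb R.\tag{3.1}$$

**Theorem 3.2.** *Let $G$ be arbitrary. Under (3.1),*

$$\big(\widehat W(t),\ \widehat R_W(t)-r\ell_nt\big)_{t\ge0}\Rightarrow(W^*,K^*).$$

*If the limit in (3.1) is $+\infty$ instead, then $\widehat W\Rightarrow0$.*

**Theorem 3.3.** *Assume (3.1). If $h<\infty$, then $(\widehat{\mathcal W},\widehat{\mathcal Q})\Rightarrow(\mathcal W^*,\lambda\mathcal W^*)$, jointly with the convergence in Theorem 3.2. If $h=\infty$, then $\widehat{\mathcal W}(\cdot)[0,y]\Rightarrow0$ and $\widehat{\mathcal Q}(\cdot)[0,y]\Rightarrow0$ for every $y$.*

Under the usual heavy traffic condition, the correction is determined by the slope of $G$ at zero.

**Corollary 3.4.** *Suppose that $r(1-\rho_n)\to\gamma_0\in\mathbb R$.*

1. *If $G(y)/y\to\kappa<\infty$ as $y\downarrow0$, then (3.1) holds with $\gamma=\gamma_0+\kappa m$, and $\widehat R_W\Rightarrow(K^*(t)+\kappa mt)_{t\ge0}$.*
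2. *If $G(y)/y\to\infty$, then $\widehat W\Rightarrow0$.*
3. *The process $\widehat W$ converges to the reflection on $[0,h]$ of Brownian motion with drift $-\gamma_0$ and variance $\sigma^2$ if and only if $G(y)=o(y)$.*

Thus the conclusions of Theorem 3.1 hold exactly when $G$ has finite mean and $G(y)=o(y)$.

The next two results concern long-run performance. Let

$$\Psi(\gamma,h)=\frac{\gamma}{e^{2\gamma h/\sigma^2}-1},$$

extended by continuity, so that $\Psi(0,h)=\sigma^2/(2h)$ and $\Psi(\gamma,\infty)=(-\gamma)^+$.

**Theorem 3.5.** *For arbitrary $G$, condition (3.1) implies $r(\ell_n^W-\ell_n)\to\Psi(\gamma,h)$.*

For lost customers we use either of the following hypotheses.

- **(P)** Arrivals are Poisson, and $v^2$ is uniformly integrable in $n$.
- **(D)** $G$ has a density $g$ with $\int_{(0,\infty)}(1+y)\,|dg(y)|<\infty$, and $u^4$ and $v^4$ are uniformly integrable in $n$.

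The condition on $g$ holds for every eventually monotone density of bounded variation.

**Theorem 3.6.** *In the setting of Corollary 3.4(1), suppose that $h<\infty$ and that (P) or (D) holds. Then $\widehat R_Q-\widehat R_W/m\Rightarrow0$. Moreover, the long-run fractions of lost customers and lost work satisfy*

$$\frac{\ell_n^Q/\lambda_n}{\ell_n^W/\rho_n}\to\frac{2}{1+\lambda^2\beta^2}.$$

**Remark 3.7.** Condition (3.1) can be met for every $G$ and $\gamma$. Indeed, Proposition 4.3 and the bound $\ell_n(\varepsilon)\le\rho_nG(\varepsilon)$ give $\ell_n\to0$. By (4.1), $\ell_n$ varies continuously when all service times are multiplied by a common factor. A factor tending to one can therefore be chosen to give (3.1).

Two questions remain open here. When $h=\infty$ the lead time profile escapes to infinity, and we do not identify the limit of the total queue length. We also do not determine the constant in (1.2) when neither (P) nor (D) holds. Example 7.6 shows that it can be different.

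## 4. The urgent system

### 4.1. Pathwise properties

For a finite set $J$ of customers with arbitrary data, let $\mathcal R(J)$ be the total loss under EDF. The following facts are proved in the Appendix.

**Proposition 4.1.**

*(i) Removing customers increases neither the loss of any remaining customer nor, for any $t$, the set of times at which a customer with deadline at most $t$ is present.*

*(ii) Suppose $x_j>0$. Let $a_j$ be the earliest time such that the server spends all of $[a_j,d_j)$ on $j$ and customers preceding $j$. Then $V[a_j,d_j]>d_j-a_j$. If $d_j-a_j\le\varepsilon r$, then $x_j=x_j^\varepsilon$.*

*(iii) We have*

$$\mathcal R(J)=\max_{J'\subset J}\Big\{\sum_{j\in J'}v_j-\Big|\bigcup_{j\in J'}[S_j,d_j]\Big|\Big\}.\tag{4.1}$$

*In particular, adding a customer raises $\mathcal R$ by at most its service time, and shortening lead times cannot lower $\mathcal R$.*

*(iv) Suppose the customers of $J_1$ arrive by time $s$, leaving workload $w$ at that time, and those of $J_2$ arrive after $s$. Then*

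$$0\le\mathcal R(J_1\cup J_2)-\mathcal R(J_1)-\mathcal R(J_2)\le w.$$

*Delaying all arrivals and deadlines in $J_2$ by $\delta$ changes $\mathcal R(J_1\cup J_2)$ by at most $\delta$.*

Parts (i) and (ii) also apply to our infinite input, because only finitely many customers precede any given one.

### 4.2. Means and fluctuations

Let $\mathcal R_k$ and $\mathcal R_k^\varepsilon$ be the total losses in the two systems when arrivals stop after customer $k$. Write $p=G(\varepsilon)$. Constants in this section do not depend on $\varepsilon\le\varepsilon_0$.

**Lemma 4.2.** *The limits in Section 2.3 exist and are deterministic. Furthermore:*

*(a) $0\le k\ell_n^W/\lambda_n-\mathbb E\mathcal R_k\le\sup_j\mathbb EW(S_j)$, and likewise for the urgent system;*

*(b) $\sup_j\mathbb EW(S_j)\le\rho_nrh+C$ and $\sup_j\mathbb EW^\varepsilon(S_j)\le C\sqrt p$;*

*(c) $\operatorname{Var}\mathcal R_k\le Ck$ and $\operatorname{Var}\mathcal R_k^\varepsilon\le Ck\sqrt p$.*

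*Proof.* By Proposition 4.1(i), the lost work and the number of lost customers are superadditive over consecutive blocks of customers. Kingman's ergodic theorem [10] gives deterministic almost sure limits per customer, with $\lim\mathcal R_k/k=\sup_k\mathbb E\mathcal R_k/k$. Now

$$0\le\mathcal R_k-R_W(S_k)\le W(S_k)\le V[S_k-M,S_k]+\sum_{j\le k}v_j\mathbb I_{\{L_j>M\}}.$$

The strong law, followed by $M\to\infty$, gives $W(S_k)/k\to0$. The same argument applies to counts and to the urgent system, so the limits exist. By Proposition 4.1(iv), the sequence $\mathbb E\mathcal R_k+\sup_j\mathbb EW(S_j)$ is subadditive in $k$, which completes (a).

A customer is present only before its deadline. Thus $\mathbb EW(S_j)\le\mathbb Ev\,(1+\mathbb EA(L))$, with $L$ an independent lead time. Lorden's bound $\mathbb EA(t)\le\lambda_nt+C$ [14] gives the first part of (b).

A random walk whose increments $\xi$ have negative mean has expected supremum at most $\operatorname{Var}\xi/(2|\mathbb E\xi|)$ [9]. Hence

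$$\mathbb E\sup_{k\ge0}\sum_{i=1}^k(v_i^\varepsilon-\sqrt p\,u_i)\le C\sqrt p.\tag{4.2}$$

Since $W^\varepsilon$ is at most the corresponding workload without reneging, the second part of (b) follows.

For (c), apply the Efron–Stein inequality [15] to the coordinates $u_j$ and $(v_j,L_j)$. Primes denote resampled values. By Proposition 4.1(iii), resampling $(v_j,L_j)$ changes $\mathcal R_k^\varepsilon$ by at most $v_j^\varepsilon\vee(v_j^\varepsilon)'$, whose mean square is at most $Cp$. By part (iv), resampling $u_j$ changes it by at most

$$|u_j-u_j'|\wedge W^\varepsilon(S_{j-1}).$$

The square of this minimum is at most the product of its two independent terms, so it has mean at most $C\sqrt p$. For $\mathcal R_k$, use only the bounds $v_j\vee v_j'$ and $|u_j-u_j'|$. ∎

We shall twice use the fact that a tight sequence with bounded variances is bounded in $L^2$, and hence uniformly integrable.

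**Proposition 4.3.** *For each $\varepsilon\le\varepsilon_0$, $r(\ell_n-\ell_n(\varepsilon))\to0$. For each $T$,*

$$\sup_{t\le T}|\widehat R_W^{\varepsilon_0}(t)-r\ell_nt|\to0\quad\text{in probability}.$$

*Proof.* Cut long intervals into pieces of length between $\varepsilon r$ and $2\varepsilon r$ and apply (2.2). W.h.p., every subinterval of $[0,nT]$ of length at least $\varepsilon r$ then receives less $\varepsilon_0$-urgent work than its length. Proposition 4.1(ii), applied to the $\varepsilon_0$-urgent system, gives $R_W^{\varepsilon_0}=R_W^\varepsilon$ on $[0,nT]$.

Taking $T>1/\lambda$, the same argument gives $\mathcal R_n^{\varepsilon_0}=\mathcal R_n^\varepsilon$ w.h.p. Their difference divided by $r$ has bounded variance, so its mean tends to zero. Lemma 4.2(a) and (b) prove the first assertion.

For the second, put $N=\lceil2\lambda nT\rceil$ and let $U_k$ be the conditional expectation of $\mathcal R_N^\varepsilon-\mathbb E\mathcal R_N^\varepsilon$ given the first $k$ customers. Proposition 4.1(iv) and Lemma 4.2 give

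$$|\mathcal R_k^\varepsilon-k\ell_n(\varepsilon)/\lambda_n|\le|U_k|+W^\varepsilon(S_k)+C,\qquad \mathbb E\max_{k\le N}U_k^2\le CnT\sqrt p,$$

the latter by Doob's inequality. Uniformly for $t\le nT$,

$$|R_W^\varepsilon(t)-\mathcal R^\varepsilon_{A(t)}|\le W^\varepsilon(t)\le V[t-\varepsilon r,t]\le\varepsilon r+o_P(r).$$

Also $\ell_n(\varepsilon)\le\rho_np$ and $\sup_{t\le nT}|A(t)-\lambda_nt|=O_P(r)$. Consequently, for every $\eta>0$,

$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\mathbb P\Big\{\sup_{t\le T}|\widehat R_W^\varepsilon(t)-r\ell_n(\varepsilon)t|>\eta\Big\}=0.$$

The first part of the proof allows us to replace $\varepsilon$ by $\varepsilon_0$ inside the probability. ∎

### 4.3. The intrinsic loss rate

Let $x_j^\circ=(v_j-L_j)^+$, the loss that customer $j$ would suffer alone.

**Proposition 4.4.** *There is $c>0$ such that $\ell_n\ge cG(c/r)$. If $G(y)/y\to\kappa<\infty$, then*

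$$r\ell_n\to\kappa m,\qquad r\,\mathbb Ex_j^\circ\to\kappa m/\lambda,\qquad r\,\mathbb P\{x_j^\circ>0\}\to\kappa/\lambda,\tag{4.3}$$

*and*

$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\sup_j\ r\,\mathbb E\Big[|x_j^\varepsilon-x_j^\circ|+\big|\mathbb I_{\{x_j^\varepsilon>0\}}-\mathbb I_{\{x_j^\circ>0\}}\big|\Big]=0.\tag{4.4}$$

*Proof.* Proposition 4.1(i) gives

$$\lambda_n\mathbb E[x_j^\circ;L_j\le\varepsilon r]\le\ell_n(\varepsilon)\le\lambda_n\sup_j\mathbb Ex_j^\varepsilon.\tag{4.5}$$

The Paley–Zygmund inequality gives $\mathbb P\{v\ge2c\}\ge c$ for some $c>0$, and the first claim follows. The last two limits in (4.3) follow from the Lindeberg condition and

$$\mathbb Ex_j^\circ=\mathbb E\int_0^vG(s/r)\,ds,\qquad\mathbb P\{x_j^\circ>0\}=\mathbb EG((v/r)-).$$

Define

$$\Xi_j=W^\varepsilon(S_j-)+\sup_{k\ge0}\sum_{i=j+1}^{j+k}(v_i^\varepsilon-\sqrt p\,u_i).$$

This variable is independent of $(v_j,L_j)$, and $\mathbb E\Xi_j\le C\sqrt p$ by (4.2) and Lemma 4.2(b). In the urgent system, other customers occupy at most $\Xi_j+\sqrt pL_j$ of $[S_j,d_j]$. Thus, for $z\ge0$, the event $x_j^\varepsilon>z$ requires

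$$v_j>z,\qquad L_j\le\varepsilon r,\qquad(1-\sqrt p)L_j<v_j-z+\Xi_j.$$

Integrating out $L_j$ gives

$$r\,\mathbb P\{x_j^\varepsilon>z\}\le\frac{\sup_{y\le\varepsilon}G(y)/y}{1-\sqrt p}\ \mathbb E[v-z+C\sqrt p\,;\,v>z].$$

Take $z=0$, and also integrate over $z$. As $n\to\infty$ and then $\varepsilon\downarrow0$, the resulting upper bounds match the last two limits in (4.3). Moreover, $x_j^\varepsilon\ge x_j^\circ$ unless $v_j>\varepsilon r$, and $\mathbb E[1+v;v>\varepsilon r]=o(1/r)$. This proves (4.4). The limit of $r\ell_n$ now follows from (4.5) and Proposition 4.3. ∎

## 5. The reneging system

This section does not use (3.1). Fix $T$. Let $Z_y(s,t)$ be the work of the customers who arrive in $[s,t]$ and have deadlines after $t+yr$. Part (a) of the next lemma is a form of [5, Proposition 3.4].

**Lemma 5.1.** *Fix $y\ge0$.*

*(a) For fixed $M$, uniformly over $0\le s\le t\le nT$ with $t-s\le Mr$,*

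$$Z_y(s,t)=r\int_y^{y+(t-s)/r}\overline G(z)\,dz+o_P(r).$$

*(b) If $h<\infty$, then $\sup_{t\le nT}Z_y(0,t)\le rH(y)+o_P(r)$.*

*Both statements also hold with work replaced by $1/\lambda$ times the number of customers.*

*Proof.* Among customers whose ages at $t$ lie in $[i\delta r,(i+1)\delta r)$, the work counted by $Z_y$ lies between the corresponding values of $V_{>y+(i+1)\delta}$ and $V_{>y+i\delta}$. Apply (2.2) and let $\delta\downarrow0$ to obtain (a).

For (b), it suffices to bound the contribution of customers older than $2^{k_0}r$, for large $k_0$. Say that a customer has class $k$ if $2^k<L_j/r\le2^{k+1}$, and let $p_k$ be the probability of this class. Then $\sum2^kp_k<\infty$, and hence $\sum\sqrt{p_k}<\infty$.

A class $k$ customer counted at time $t$ arrived during the preceding $2^{k+1}r$ time units. On the event $A(nT)\le2\lambda nT$, the work of all such customers is at most

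$$p_k\,\mathbb Ev\,\Big(\lambda_n2^{k+1}r+2\sup_{s\le nT}|A(s)-\lambda_ns|\Big)+2\xi_k.$$

Here $\xi_k$ is the largest absolute centered partial sum of class $k$ work among the first $2\lambda nT$ customers. Doob's inequality gives $\mathbb E\xi_k\le Cr\sqrt{p_k}$. Sum over $k\ge k_0$, divide by $r$, and let $k_0\to\infty$. The proofs for counts are identical. ∎

Let $a_y(t)$ be the earliest time $a$ such that the server spends all of $[a,t)$ on customers with deadlines at most $t+yr$.

**Lemma 5.2.** *Fix $y\ge0$ with $G(y)<1$, and $0<\delta<M$. W.h.p., every $t\le nT$ satisfies one of the following, with uniform error terms.*

*(I) $t-a_y(t)<\delta r$, and both $\mathcal W(t)[0,yr]$ and $\mathcal Q(t)[0,yr]/\lambda$ are at most $\delta r+o_P(r)$.*

*(II) $t-a_y(t)>Mr$, and both $\mathcal W(t)(yr,\infty)$ and $\mathcal Q(t)(yr,\infty)/\lambda$ are at least $r\int_y^{y+M}\overline G-o_P(r)$.*

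*Proof.* Put $a=a_y(t)$. Any customer with deadline at most $t+yr$ who is served in $[a,t)$ or is present at $t$ arrived in $[a,t]$, by the minimality of $a$. Therefore

$$t-a\le V[a,t]-Z_y(a,t).$$

If $\delta r\le t-a\le Mr$, then (2.2) and Lemma 5.1(a) bound the right side by

$$t-a-r\int_y^{y+\delta}\overline G+o_P(r).$$

The integral is positive, so this range is excluded w.h.p.

If $t-a<\delta r$, the bounds in (I) follow by counting arrivals in $[a,t]$. If $t-a>Mr$, all customers counted in $Z_y(t-Mr,t)$ are present at $t$ and have received no service. This gives (II). ∎

**Corollary 5.3.** *The process $K=R_W-R_W^{\varepsilon_0}$ is nondecreasing. For each $h'<h$, w.h.p. it increases on $[0,nT]$ only at times when $W\ge h'r$. If $h<\infty$, then $\sup_{t\le nT}W(t)\le hr+o_P(r)$.*

*Proof.* Monotonicity follows from Proposition 4.1(i). If $K$ jumps at $t$, then $x_j>x_j^{\varepsilon_0}$ for some $j$ with $d_j=t$. Part (ii) of that proposition gives $t-a_0(t)\ge t-a_j>\varepsilon_0r$. Apply Lemma 5.2 with $y=0$, $\delta=\varepsilon_0$ and $M$ large. The final assertion follows from $W(t)\le Z_0(0,t)$. ∎

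## 6. Heavy traffic analysis

### 6.1. The workload and the reneged work

**Lemma 6.1.** *Let $x$ be continuous with $x(0)=0$, and let $w=x+i-k$ be its reflection on $[0,h]$, where $0<h\le\infty$. Let $w_n=x_n+i_n-k_n\ge0$ be right-continuous with left limits, with $i_n$ and $k_n$ nondecreasing from zero. Suppose that on $[0,T]$:*

- *$x_n\to x$ uniformly, and $\limsup_n\sup w_n\le h$;*
- *$i_n$ increases only where $w_n=0$;*
- *for each $h'<h$ and all large $n$, $k_n$ increases only where $w_n\ge h'$.*

*Then $(w_n,k_n)\to(w,k)$ uniformly on $[0,T]$.*

*Proof.* Put $D_n=(i_n-i)-(k_n-k)=w_n-w-(x_n-x)$. Fix $\delta>0$ and take $n$ large.

Where $D_n>\delta$, we have $w_n>w+\delta/2$. Hence $w_n>0$ and $w<h$, so neither $i_n$ nor $k$ increases. Where $D_n<-\delta$, we have $w>0$ and $w_n<\max w-\delta/2$, so neither $i$ nor $k_n$ increases. It follows that $|D_n|\le\delta$. Thus $D_n\to0$ and $w_n\to w$ uniformly.

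Partition $[0,T]$ into finitely many closed intervals, on each of which either $w>0$ throughout or $w<h$ throughout. For large $n$, the functions $i,i_n$ are constant on intervals of the first kind, and $k,k_n$ are constant on those of the second. Since $D_n\to0$, we obtain $k_n\to k$. ∎

*Proof of Theorem 3.2.* Let $X(t)=V[0,t]-t-R_W^{\varepsilon_0}(t)$. By (2.1), $\widehat W=\widehat X+\widehat I-\widehat K$. Proposition 4.3 gives, uniformly on compact sets,

$$\widehat X(t)=\frac{V[0,nt]-\rho_nnt}{r}-r(1-\rho_n+\ell_n)t+o_P(1).\tag{6.1}$$

Under (3.1), therefore, $\widehat X\Rightarrow X^*$. Corollary 5.3, the Skorokhod representation theorem and Lemma 6.1 yield $(\widehat W,\widehat K)\Rightarrow(W^*,K^*)$. By Proposition 4.3 again, $\widehat R_W(t)-r\ell_nt=\widehat K(t)+o_P(1)$ uniformly on compact sets.

Starting from the last time the system was empty, we also have

$$\widehat W(t)\le\sup_{s\le t}\big(\widehat X(t)-\widehat X(s)\big).$$

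If $r(1-\rho_n+\ell_n)\to+\infty$, the right side converges to zero by (6.1). ∎

*Proof of Corollary 3.4.* Parts (1) and (2), and sufficiency in part (3), follow from Proposition 4.4 and Theorem 3.2.

Suppose that $G(y_k)\ge\eta y_k$ for some $\eta>0$ and $y_k\downarrow0$. Along $n=\lfloor c^2/y_k^2\rfloor$, the lower bound in Proposition 4.4 keeps $r\ell_n$ away from zero. Along a further subsequence, $r\ell_n$ has a limit in $(0,\infty]$. Theorem 3.2 applies along this subsequence and gives either a different drift or the zero process. This proves necessity. ∎

### 6.2. The lead time profiles

*Proof of Theorem 3.3.* Suppose $h<\infty$, and fix $\eta>0$. Choose $0=y_0<\dots<y_k$ with $H(y_{i-1})-H(y_i)\le\eta$ and $0<H(y_k)\le\eta$. Let $\Theta$ stand for either $\widehat{\mathcal W}(t)$ or $\widehat{\mathcal Q}(t)/\lambda$.

By Lemmas 5.1 and 5.2, the following holds w.h.p. for all $t\le T$ and all $i$. We have $\Theta(y_i,\infty)\le H(y_i)+\eta$, and one of the inequalities

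$$\Theta[0,y_i]\le\eta,\qquad \Theta(y_i,\infty)\ge H(y_i)-\eta$$

holds for both choices of $\Theta$.

Let $i^*$ be the largest index for which the first inequality holds for both choices; the index $0$ always qualifies. Considering $i\le i^*$ and $i>i^*$ separately gives

$$|\Theta(y_i,\infty)-H(y_i)\wedge H(y_{i^*})|\le2\eta.$$

In particular, $|\widehat W(t)-H(y_{i^*})|\le2\eta$. By monotonicity in $y$,

$$\sup_{t\le T}\sup_{y\ge0}|\Theta(y,\infty)-\widehat W(t)\wedge H(y)|\le5\eta.$$

Theorem 3.2 now gives the first assertion.

If $h=\infty$, then $\int_y^{y+M}\overline G\to\infty$ as $M\to\infty$, while $\sup_{t\le T}\widehat W(t)$ is tight. For large $M$, alternative (II) of Lemma 5.2 therefore has small probability of occurring at any time. Alternative (I), with $\delta\downarrow0$, gives the second assertion. ∎

## 7. Performance evaluation

### 7.1. The fraction of lost work

*Proof of Theorem 3.5.* Suppose first that $h<\infty$. Fix $T$, and set

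$$k=\lfloor\lambda_nnT\rfloor,\qquad D_n=(\mathcal R_k-\mathcal R_k^{\varepsilon_0})/r.$$

Then

$$-W^{\varepsilon_0}(S_k)\le rD_n-K(S_k)\le W(S_k).$$

Since $K(S_k)/r\Rightarrow K^*(T)$, the variables $D_n$ are tight. Their variances are bounded by Lemma 4.2(c), so they are uniformly integrable. As $W^{\varepsilon_0}(S_k)/r\to0$ in $L^1$, the nonnegative variables $K(S_k)/r$ are uniformly integrable too. Hence $\mathbb EK(S_k)/r\to\mathbb EK^*(T)$.

Lemma 4.2(a) and (b) now give

$$\limsup_{n\to\infty}\big|r(\ell_n^W-\ell_n)T-\mathbb EK^*(T)\big|\le2h.$$

Divide by $T$ and use the classical limit $\mathbb EK^*(T)/T\to\Psi(\gamma,h)$ (see [7] or [12, Lemma 7.1]).

If $h=\infty$, replace $L_j$ by $L_j\wedge Mr$, with $M>\varepsilon_0$. This leaves $\ell_n$ unchanged and cannot decrease $\ell_n^W$, by (4.1). Applying the finite case and letting $M\to\infty$ gives the upper bound $(-\gamma)^+$. The matching lower bound follows from $\ell_n^W\ge\ell_n\vee(\rho_n-1)$. ∎

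### 7.2. The fraction of lost customers

Assume the hypotheses of Theorem 3.6. We shall show that the spare time available to a customer is, near zero, asymptotically distributed as a multiple of Lebesgue measure. The mean positive loss is then $\mathbb Ev^2/(2\mathbb Ev)$.

Fix any sequence $T_n$ bounded away from zero, and put $\tau=nT_n$ and $\omega=\tau/r$. Our aim is

$$R_W(\tau)-mR_Q(\tau)=o_P(\omega).\tag{7.1}$$

With $k=\lceil2\lambda_n\tau\rceil$, we have $R_W(\tau)\le\mathcal R_k+\sum_{k<j\le A(\tau)}v_j$. For $j>k$, the lower-tail bound for sums of nonnegative variables with bounded second moments gives $\mathbb P\{S_j\le\tau\}\le e^{-cj}$. Lemma 4.2 and Theorem 3.5 therefore yield

$$\mathbb ER_W(\tau)\le C\omega.\tag{7.2}$$

#### 7.2.1. The slack process

Given $\varepsilon$, set $b=\varepsilon r$ and $\zeta=b\overline G(\varepsilon)/10$. Call a time interval *calm* if all $s<t$ in it satisfy

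$$V(s,t]\le t-s+\zeta,\qquad V_{>\varepsilon}(s,t]\ge\overline G(\varepsilon)(t-s)-\zeta.$$

A nonurgent customer arriving after $t-b$ has its deadline after $t$. Thus, if $[s,t]$ is calm,

$$\text{the work arriving in }(s,t]\text{ with deadline at most }t\text{ is at most }\big((t-s)\vee b\big)-8\zeta.\tag{7.3}$$

Call customer $j$ *regular* if $v_j\le\zeta$ and $[S_j,S_j+(L_j\vee b)]$ is calm.

**Lemma 7.1.** *For fixed $\varepsilon$, $\mathbb E[1+u_j+v_j;\ j\text{ irregular}]=o(1/r)$. For fixed $\varepsilon$ and $M$, the interval $[0,Mr]$ is calm w.h.p.*

*Proof.* The second claim follows from (2.2). For the first, the Lindeberg condition handles $v_j>\zeta$. Let $P_n(x)$ be the probability that $[S_j,S_j+xr]$ is not calm.

Consider the centered random walks formed from $u_i$, $v_i$ and $v_i\mathbb I_{\{L_i>b\}}$, for $i>j$. Since $|1-\rho_n|\le C/r$, there is $c>0$ with the following property. For $x\le cr$, failure of calmness forces one of the walks to exceed $cr$ in absolute value within $\lceil2\lambda(x+1)r\rceil$ steps. Kolmogorov's inequality gives $rP_n(x)\le C(1+x)$. This bound is trivial for $x>cr$.

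For fixed $x$, take $\lfloor r\rfloor$ consecutive blocks of that many steps. By the functional central limit theorem, w.h.p. no block has such a deviation. The blocks are independent, so $rP_n(x)\to0$.

Since $h<\infty$, dominated convergence gives $r\int P_n(x\vee\varepsilon)\,dG(x)\to0$. Calmness of $[S_j,S_j+(L_j\vee b)]$ is independent of $(u_j,v_j)$, and the claim follows. ∎

From now on, let $\varepsilon=\varepsilon_n\downarrow0$ so slowly that $\zeta\to\infty$, the conclusions of Lemma 7.1 persist, and the supremum in (4.4) tends to zero. Such a sequence exists by diagonalization. The variables $u_j$, $v_j$ and the regularity of $j$ are independent of $S_{j-1}$, so

$$\mathbb E\sum_{j\le A(\tau)+1}(1+u_j+v_j)\mathbb I_{\{j\text{ irregular}\}}=o(\omega).\tag{7.4}$$

Under (P) or (D), deadlines are almost surely distinct. Let $B_t$ be the set of times at which a customer with deadline at most $t$ is present. Define the *slack*

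$$Y(t)=|[t-b,t]\setminus B_t|,\qquad Y_j=Y(d_j-),\qquad \tilde x_j=(v_j-Y_j)^+.$$

Between deadlines, $Y'(t)=\mathbb I_{\{t-b\in B_t\}}$ almost everywhere. At $d_j$, the process jumps down by at most $v_j$.

**Lemma 7.2.**

*(a) For regular $j$,*

$$x_j=x_j^\varepsilon\vee\tilde x_j,\qquad Y(d_j)\wedge7\zeta=(Y_j-v_j+x_j)\wedge7\zeta.$$

*(b) The set of $t\le\tau$ with $Y(t)<7\zeta$ and $t-b\notin B_t$ has expected measure $o(\omega)$.*

*(c) For fixed $M$, w.h.p. $Y\ge8\zeta$ on $[0,Mr]$.*

*Proof.* (a) If $j$ is urgent, all its service occurs in $[d_j-b,d_j]$. This gives the second identity, and also $x_j\ge x_j^\varepsilon\vee\tilde x_j$. If $x_j>\tilde x_j$, part of $[d_j-b,S_j]$ is free of customers preceding $j$. Then $d_j-a_j\le b$, and Proposition 4.1(ii) gives $x_j=x_j^\varepsilon$.

Let $j$ be nonurgent. If $Y_j\ge8\zeta$, both identities follow from $v_j\le\zeta$. Suppose $Y_j<8\zeta$. If no customer preceding $j$ is present at some $s\in(S_j,d_j-b)$, then (7.3) shows that those customers leave at least $8\zeta$ of $[s,d_j]$ free. Letting $s$ approach the supremum of such times gives $Y_j\ge8\zeta$, a contradiction. Thus $j$ can be served only in $[d_j-b,d_j]$, where exactly $Y_j$ units are available. Both identities follow.

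(b) Suppose $t-b\notin B_t$, and let $j$ be the first customer to arrive after $t-b$. If $j$ is regular, (7.3) bounds the work served in $[t-b,t]$ with deadline at most $t$ by $v_j+b-8\zeta$. Hence $Y(t)\ge7\zeta$. The exceptional set is therefore covered by intervals of length $u_j$, one for each irregular $j\le A(\tau)+1$, with length $b+u_1$ if $j=1$. Apply (7.4) and Lemma 7.1.

(c) Suppose $[0,Mr]$ is calm. For $t\le b$, apply (7.3) with $s=0$. For $t>b$, argue as in (a), using that the system is empty at time zero. ∎

#### 7.2.2. The intensity of deadlines

Under (P), let the filtration at time $t$ reveal the data of the customers with deadlines at most $t$. Under (D), let it also reveal all arrival times from the start. In both cases $Y$ is adapted, and the service time revealed at a deadline is independent of the past and of the customer's lead time.

Let $\Lambda$ be the stochastic intensity of deadlines, and $\widetilde\Lambda\le\Lambda$ that of the deadlines of nonurgent customers. Put $q=1$ under (P) and $q=3$ under (D).

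**Lemma 7.3.**

*(a) For $0<\eta\le1$, $\ \mathbb E\int_0^\tau(1-\Lambda\,\mathbb Ev-\eta)^+dt\le C\omega\eta^{1-q}$.*

*(b) For each $\delta>0$ there is $M$ such that $\mathbb E\int_{Mr\wedge\tau}^\tau(\lambda_n-\delta-\widetilde\Lambda)^+dt=o(\omega)$.*

*(c) For each $\delta>0$, uniformly in $y$,*

$$\mathbb E\int_0^\tau\mathbb I_{\{Y\le y\}}\Lambda\,dt\le(\lambda_n+\delta)\,\mathbb E\int_0^\tau\mathbb I_{\{Y\le y\}}\,dt+o(\omega).$$

*Proof.* Under (P), the triples $(d_j,L_j,v_j)$ form a Poisson process. Thus $\Lambda(t)=\lambda_nG(t/r)$ and $\widetilde\Lambda(t)=\lambda_n(G(t/r)-G(\varepsilon))^+$. All three claims follow, using $\int_0^\infty\overline G(t/r)\,dt=rh\le C\omega$.

Assume (D). With $e(t)=S_{A(t)+1}-t$,

$$A(s,t]-\lambda_n(t-s)=\lambda_n(e(t)-e(s))+\sum_{j=A(s)+2}^{A(t)+1}(1-\lambda_nu_j).$$

Lorden's inequality [14] gives $\sup_t\mathbb Ee(t)^3\le C\,\mathbb Eu^4$. The last term is a stopped sum with $A(s,t]$ terms, and $\|A(s,t]\|_2\le C(1+t-s)$. The Burkholder inequality for stopped sums [6, Theorem I.5.1] therefore gives

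$$\|A(s,t]-\lambda_n(t-s)\|_3\le C(1+t-s)^{1/2}.\tag{7.5}$$

For $0\le\delta<1/4$, let $g_\delta$ be the right-continuous version of $g\,\mathbb I_{\{\delta\le G\le1-\delta\}}$. The integrals $\int(1+y)|dg_\delta|$ are bounded uniformly in $\delta$. Define

$$\Gamma_\delta(t)=\frac1r\sum_{S_j<t}g_\delta\Big(\frac{t-S_j}r\Big),\qquad \Lambda_\delta(t)=\frac1r\sum_{S_j<t\le d_j}\frac{g_\delta}{\overline G}\Big(\frac{t-S_j}r\Big).$$

Then $\Lambda=\Lambda_0$. For fixed $\delta>0$ and large $n$, we have $\widetilde\Lambda\ge\Lambda_\delta$. Since $\Gamma_\delta(t)=-r^{-1}\int A(t-yr,t)\,dg_\delta(y)$, estimate (7.5) gives

$$\Big\|\Gamma_\delta(t)-\lambda_n\int_0^{t/r}g_\delta\Big\|_3\le Cr^{-1/2},\qquad\text{where }\int_0^{t/r}g_\delta\ge1-2\delta-\overline G(t/r).\tag{7.6}$$

Let $\delta>0$. Given the arrivals, $\Lambda_\delta(t)$ is a sum of independent terms in $[0,C/(r\delta)]$, with total mean $\Gamma_\delta(t)$. The variance formula and Rosenthal's inequality give

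$$\|\Lambda_\delta(t)-\Gamma_\delta(t)\|_2\le C(r\delta)^{-1/2},\qquad\|\Lambda_\delta(t)-\Gamma_\delta(t)\|_3\le C_\delta r^{-1/2}.$$

Take $\delta=\eta/8$ and use $(|z|-\eta/2)^+\le2z^2/\eta$. This yields

$$\mathbb E(1-\Lambda(t)\mathbb Ev-\eta)^+\le|1-\rho_n|+2\overline G(t/r)+\frac C{r\eta^2},$$

which proves (a). The $L^3$ bounds and $(|z|-\delta)^+\le|z|^3/\delta^2$ prove (b), since $\tau r^{-3/2}=o(\omega)$.

For (c), let $Y^{(j)}$ be the slack process with customer $j$ removed. Then $Y_j=Y^{(j)}(d_j-)$, and $Y^{(j)}\ge Y$ by Proposition 4.1(i). The process $Y^{(j)}$ and the arrival times are jointly independent of $L_j$. Integrating out $L_j$ in the $j$th term gives

$$\mathbb E\int_0^\tau\mathbb I_{\{Y\le y\}}\Lambda\,dt=\mathbb E\sum_{d_j\le\tau}\mathbb I_{\{Y_j\le y\}}\le\mathbb E\int_0^\tau\mathbb I_{\{Y\le y\}}\Gamma_0\,dt.$$

Now apply (7.6) as in (b). ∎

#### 7.2.3. The occupation measure of the slack

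**Lemma 7.4.** *For $1\le y\le2\zeta$,*

$$\mathbb E\int_0^\tau\mathbb I_{\{Y\le y\}}\,dt+\mathbb E\sum_{d_j\le\tau}\mathbb I_{\{Y_j\le y\}}\le C\omega y^q.$$

*Proof.* Let $f$ be the convex $C^1$ function that vanishes on $[y,\infty)$, has $f''=2$ on $(-1,y)$, and is linear on $(-\infty,-1]$. Then $-4y\le f'\le0$. For $z\ge0$, we have $0\le f(z)\le y^2$ and

$$f(z-v)-f(z)\ge-f'(z)v+(v\wedge1)^2\,\mathbb I_{\{z\le y\}}.$$

Between deadlines, the derivative of $f(Y)$ is at least $f'(Y)$. For regular $j$, Lemma 7.2(a) gives $f(Y(d_j))\ge f(Y_j-v_j)-4yx_j$. For irregular $j$, the same holds with $v_j$ in place of $x_j$.

Sum these increments, compensate the jumps, and use (7.2) and (7.4). As $\mathbb E(v\wedge1)^2\ge c$, we obtain

$$\mathbb E\int_0^\tau\Big[f'(Y)(1-\Lambda\,\mathbb Ev)+c\Lambda\,\mathbb I_{\{Y\le y\}}\Big]dt\le y^2+Cy\omega.$$

Put $D=(1-\Lambda\,\mathbb Ev)^+$, so that $\Lambda\ge(1-D)/\mathbb Ev$. For suitable constants $c_1$ and $c_2\le1$, the integrand is at least

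$$(2c_1-CyD)\,\mathbb I_{\{Y\le y\}}\ge c_1\mathbb I_{\{Y\le y\}}-Cy\,(D-c_2/y)^+.$$

Lemma 7.3(a) and $y\le C\omega$ bound the first expectation in the statement. Lemma 7.3(c) then bounds the second. ∎

Define a random measure on $[0,\infty)$ by $\nu_n(B)=\omega^{-1}\int_0^\tau\mathbb I_{\{Y(t)\in B\}}dt$. By Lemma 7.4, these measures are tight in the vague topology. Pass to a subsequence along which $\nu_n\Rightarrow\nu$ and $v\Rightarrow v^*$. Uniform integrability gives

$$\mathbb Ev^*=1/\lambda,\qquad\mathbb E(v^*)^2=2m/\lambda,\qquad\mathbb E(v^*)^{q+1}<\infty.$$

Also $\mathbb E\nu[0,y]\le Cy^q$ for $y\ge1$.

**Lemma 7.5.** *Let $\phi$ be continuous on $[0,\infty)^2$ and satisfy $|\phi(z,v)|\le C(1+v)\mathbb I_{\{z\le C+v\}}$. Then*

$$\frac1\omega\sum_{d_j\le\tau}\phi(Y_j,v_j)\Rightarrow\lambda\int\mathbb E\phi(z,v^*)\,\nu(dz),$$

*jointly with $\nu_n\Rightarrow\nu$ and jointly for finitely many such $\phi$. Urgent and irregular customers contribute $o_P(\omega)$ to $\sum|\phi(Y_j,v_j)|$. Moreover, $\nu$ is almost surely a multiple of Lebesgue measure.*

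*Proof.* Irregular customers are handled by (7.4). By Lemma 7.4, customers with $M<v_j\le\zeta$ contribute at most $C\omega\,\mathbb E[(1+v)^{q+1};v>M]$ in mean absolute value. A corresponding bound holds for the limit. By uniform integrability, we may thus assume that $\phi$ has compact support.

The sum then differs from its compensator by a martingale term of variance $O(\omega)$. To evaluate the compensator, note that

$$|\widetilde\Lambda-\lambda_n|+(\Lambda-\widetilde\Lambda)=\Lambda-\lambda_n+2(\lambda_n-\widetilde\Lambda)^+.$$

Lemmas 7.2(c), 7.3(b), 7.3(c) and 7.4 show that, for fixed $y$,

$$\mathbb E\int_0^\tau\mathbb I_{\{Y\le y\}}\big(|\widetilde\Lambda-\lambda_n|+\Lambda-\widetilde\Lambda\big)dt=o(\omega).$$

Since $\mathbb E\phi(z,v)\to\mathbb E\phi(z,v^*)$ uniformly in $z$, the first two assertions follow.

Now let $f\in C^1[0,\infty)$ have compact support. Express the bounded quantity $f(Y(\tau))-f(Y(0))$ as its integral part plus its jumps, and divide by $\omega$. By Lemma 7.2(b), the integral part converges to $\int f'\,d\nu$.

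For regular nonurgent $j$, Lemma 7.2(a) shows that the jump is $f((Y_j-v_j)^+)-f(Y_j)$. Every jump is bounded by $C\,\mathbb I_{\{Y_j\le C+v_j\}}$, so the remaining customers contribute $o_P(\omega)$. Therefore, almost surely,

$$\int f'\,d\nu=\lambda\int\mathbb E\big[f(z)-f((z-v^*)^+)\big]\nu(dz)=\int_0^\infty f'(w)\pi(w)\,dw,$$

where

$$\pi(w)=\lambda\int_{(w,\infty)}\mathbb P\{v^*>z-w\}\,\nu(dz).$$

Letting $f'$ range over a countable determining family shows that $\nu$ has density $\pi$. Hence

$$\pi(w)=\int_0^\infty\pi(w+s)\,\lambda\mathbb P\{v^*>s\}\,ds.$$

The Lau–Rao theorem [13] states that if $F$ is a nonarithmetic probability measure on $[0,\infty)$, then every nonnegative locally integrable solution of $\pi(w)=\int\pi(w+s)F(ds)$ on $[0,\infty)$ is constant almost everywhere. Since $\lambda\mathbb P\{v^*>s\}$ is a probability density, this completes the proof. ∎

*Proof of Theorem 3.6.* Write $\nu(dz)=\Pi\,dz$. Apply Lemma 7.5 to $(v-z)^+$ and to continuous upper and lower approximations of $\mathbb I_{\{v>z\}}$. This gives

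$$\frac1\omega\Big(\sum_{d_j\le\tau}\tilde x_j,\ \sum_{d_j\le\tau}\mathbb I_{\{\tilde x_j>0\}}\Big)\Rightarrow(m\Pi,\Pi).\tag{7.7}$$

Next consider the urgent system. We have $\mathbb E(x_j^\circ)^2\le\mathbb E[v^2G(v/r)]=o(1)$. For deterministic $k$ of order $\tau$, the sums of $x_j^\circ$ and of $\mathbb I_{\{x_j^\circ>0\}}$ over $j\le k$ therefore have variance $o(\omega^2)$. Urgent customers have $d_j\le S_j+b$, and both $A(\tau-b)/\tau$ and $A(\tau)/\tau$ converge in probability to $\lambda$. By (4.3) and (4.4),

$$\frac1\omega\big(R_W^\varepsilon(\tau),R_Q^\varepsilon(\tau)\big)\to(m\kappa,\kappa)\quad\text{in probability}.\tag{7.8}$$

For regular $j$, the loss is $x_j^\varepsilon\vee\tilde x_j$. Both terms can be positive only if $j$ is urgent, and urgent customers make a negligible contribution to (7.7). Together with (7.4), this shows that $(R_W(\tau),R_Q(\tau))/\omega$ is the sum of the left sides of (7.7) and (7.8), up to $o_P(1)$. Every subsequence has a further subsequence to which this argument applies, so (7.1) holds.

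Taking $T_n=t$ gives $\widehat R_W(t)-m\widehat R_Q(t)\to0$ in probability for each $t$. Both processes are nondecreasing and $\widehat R_W$ has a continuous limit, so the convergence is uniform on compact sets.

Finally, choose $T_n$ so large that $R_W(\tau)/\tau$ and $R_Q(\tau)/\tau$ are within $1/n$ of their almost sure limits w.h.p. Then (7.1) gives $r(\ell_n^W-m\ell_n^Q)\to0$. Since $r\ell_n^W\to\kappa m+\Psi(\gamma,h)>0$, the ratio in the theorem converges to $1/(\lambda m)=2/(1+\lambda^2\beta^2)$. ∎

**Example 7.6.** Theorem 3.6 does not hold for all renewal arrivals and all $G$. Take $u_j=1$ and $L_j=r$, and let $v_j$ equal $1/2$ or $3/2$ with equal probabilities. Then EDF is FIFO and $m=5/8$. The waiting times satisfy

$$w_{j+1}=\big((w_j+v_j)\wedge r-1\big)^+,\qquad x_j=(w_j+v_j-r)^+.$$

After a loss, $w_j$ remains in $r+\frac12\mathbb Z$ until the system empties. Every further loss in that busy period is therefore exactly $1/2$.

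By Theorem 3.2 and Corollary 5.3, the number of busy periods in $[0,nT]$ that contain a loss is tight. Hence $\widehat R_Q-2\widehat R_W\Rightarrow0$, whereas $1/m=8/5$.

## Appendix: Pathwise properties of EDF

*Proof of Proposition 4.1.* (i) Insert the customers in order of precedence. Let $B^j$ be the set of times at which a customer preceding $j$ is present. Customer $j$ leaves at

$$c_j=d_j\wedge\inf\{t\ge S_j:|[S_j,t]\setminus B^j|\ge v_j\},$$

with loss

$$x_j=\big(v_j-|[S_j,d_j]\setminus B^j|\big)^+.$$

The set for the next customer is $B^j\cup[S_j,c_j)$. All three quantities increase with $B^j$, and omitting $j$ leaves the set at $B^j$. The claim follows by induction.

(ii) Let $J_j$ consist of $j$ and the customers preceding $j$ who arrive in $[a_j,d_j]$. By the minimality of $a_j$, no earlier arrival that precedes $j$ is present at $a_j$. The server thus spends all of $[a_j,d_j)$ on $J_j$, exactly as it would if $J_j$ were the whole input. It does not finish $j$, which gives the strict inequality.

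Each $i\in J_j$ has $[S_i,d_i]\subset[a_j,d_j]$. If $d_j-a_j\le\varepsilon r$, all these customers are $\varepsilon$-urgent. Part (i) then gives $x_j\le x_j^\varepsilon\le x_j$.

(iii) The customers in a set $J'$ receive at most $|\bigcup_{j\in J'}[S_j,d_j]|$ units of service. So $\mathcal R(J)$ is at least the maximum in (4.1). For equality, take $J'=\bigcup_{x_j>0}J_j$. This set contains every customer with a positive loss, and the server works on it throughout $\bigcup_{i\in J'}[S_i,d_i]$.

(iv) The lower bound follows from (i). For the upper bound, regard the customers present at $s$ as new arrivals carrying their remaining work. By (iii), they add at most $w$ to $\mathcal R(J_2)$. The loss up to time $s$ is at most $\mathcal R(J_1)$.

For the last claim, fix $J'$ in (4.1). Let $U_i$ be the union of the intervals $[S_j,d_j]$ over $J'\cap J_i$. The set $U_1\cap[s,\infty)$ is empty or an interval $[s,e]$, and $U_2\subset[s,\infty)$. In the second case, the delay replaces $|U_1\cap U_2|$ by $|U_2\cap[s,e-\delta]|$. In either case $|U_1\cup U_2|$ changes by at most $\delta$. ∎
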